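\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\Co}{\mathbb{C}_0}
\newcommand{\Fo}{\mathbb{F}_0}
\newcommand{\Zl}{Z_{\rm lin}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

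\title{Sharp 3D-2D asymptotics for the strong solutions of the rotating
magnetohydrodynamic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rotating MHD system in $\R^3$, with Rossby number $\ee$, for initial data that are the sum of a 2D part, arbitrarily large in $L^2(\R^2)$, and a 3D part. Let $0<\delta<\frac12$. We prove that the solution is global as soon as the $\dot H^{\frac12+\delta}$ norm of the 3D part, velocity and magnetic field alike, is at most a small multiple of $\ee^{-\delta/2}$. Its distance to the limit is then bounded by $\ee^{\delta/2}$ times this norm. This rate is optimal, and convergence fails for every $\delta\geq\frac12$. When the velocity and the magnetic field have different regularities, we determine the range of validity up to two boundary segments. The previous results required $\delta<\frac14$ and a magnetic field of logarithmic size.
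\end{abstract}
\textbf{MSC:} 35B40, 35Q35, 76D03, 76U05, 76W05\\
\textbf{Keywords:} Magnetohydrodynamics, rotating fluids, Strichartz estimates, Bourgain spaces.

\section{Introduction}

\subsection{The rotating MHD system}

An incompressible conducting fluid filling $\R^3$, seen from a frame that rotates about $e_3$, is described by
\begin{equation}\label{MHD}\tag{$MHD_\ee$}
\begin{cases}
\partial_t u-\nu\Delta u+\frac1\ee\,u\wedge e_3+u\cdot\nabla u-b\cdot\nabla b=-\nabla P,\\
\partial_t b-\nu'\Delta b+u\cdot\nabla b-b\cdot\nabla u=0,\\
\dv u=\dv b=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $b$ is the magnetic field, $\nu,\nu'>0$ are fixed and $\ee>0$ is the Rossby number. With $x_h=(x_1,x_2)$, we take the data
\begin{equation}\label{data}
(u,b)_{|t=0}=\big(\tu_0(x_h)+v_0(x),\ \tb_0(x_h)+c_0(x)\big).
\end{equation}
All four fields are real and divergence-free, and they may depend on $\ee$.

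Charve and Ngo \cite{CN} identified the limit as $\ee\to0$: it is $(\tu,\tb+c)$. The pair $\tU=(\tu,\tb)$ depends only on $(t,x_h)$, has six components, and solves the 2D MHD system
\begin{equation}\label{2D}
\begin{cases}
\partial_t\tu-\nu\Delta\tu+\tu\cdot\nabla\tu-\tb\cdot\nabla\tb=-\nabla\tilde P,\qquad\dv\tu=0,\\
\partial_t\tb-\nu'\Delta\tb+\tu\cdot\nabla\tb-\tb\cdot\nabla\tu=0,
\end{cases}
\end{equation}
with data $\tU_0=(\tu_0,\tb_0)$. The field $c$ solves the 3D induction equation
\begin{equation}\label{ind}
\partial_tc-\nu'\Delta c+\tu\cdot\nabla c-c\cdot\nabla\tu=0,\qquad c_{|t=0}=c_0 .
\end{equation}
The scaling $(u,b)\mapsto\ell(u,b)(\ell^2t,\ell x)$ changes $\ee$ into $\ee/\ell^2$. It preserves $\|\tU_0\|_{L^2(\R^2)}$, the norms $L^pL^r=L^p(\R_+;L^r(\R^3))$ with $\frac2p+\frac3r=1$, and the quantity $\ee^{\delta/2}\|(v_0,c_0)\|_{\dot H^{1/2+\delta}}$. One may therefore hope that this last quantity governs both global existence and the rate of convergence.

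\subsection{Previous results}

For rotating fluids ($b=0$), data of the form \eqref{data} go back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. Without a 2D part, global existence under the condition $\ee^{\delta/2}\|v_0\|_{\dot H^{1/2+\delta}}\ll1$ is due to Iwabuchi and Takada \cite{IT} for $\delta<\frac14$, and to Koh, Lee and Takada \cite{KLT1} for $\delta<\frac25$. Rates in the presence of a 2D part were studied in \cite{Ch23}.

For \eqref{MHD} without a 2D part, global existence for fast rotation was proved by Ahn, Kim and Lee \cite{AKL} and by Kim \cite{Kim}, whose conditions also involve the $L^2$ norm of the data, and by Takada and Yoneda \cite{TY} for fixed data in $\dot H^{1/2}$.

The two works closest to ours are \cite{CN} and its recent improvement by Charve \cite{Ch26}. Both assume that $\tU_0\in H^\delta(\R^2)$, that $v_0$ has some low-frequency regularity, and that $\|v_0\|_{\dot H^{1/2+\mu\delta}\cap\dot H^{1/2+\delta}}\lesssim\ee^{-\gamma}$ for some $\mu<1$. Their statements compare with ours as follows.
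\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c}
&$\delta$&$\gamma$&size of $c_0$&rate\\ \hline
\cite{CN}&$\delta\leq\frac16$&$\gamma\leq\frac5{12}\delta$&$|\ln\ee|^{1/4}$&$\ee^{\frac1{18}(\frac\delta2-\gamma)}$\\
\cite{Ch26}&$\delta<\frac14$&$\gamma<\frac\delta2$&$|\ln\ee|^{1/2}$&$\ee^{k(\frac\delta2-\gamma)}$, any $k<1$\\
Theorem \ref{T1}&$\delta<\frac12$&$\gamma<\frac\delta2$&$\ee^{-\gamma}$&$\ee^{\frac\delta2-\gamma}$
\end{tabular}
\end{center}
The error is measured in $L^2L^\infty$ in \cite{CN}, and in $L^pL^r$ with $2\leq p<\frac2\delta$ in \cite{Ch26}. The latter paper also allows $v_0$ to be a small multiple of $\ee^{-\delta/2}$ in size, when $\delta\leq\frac16$, $p>2$ and $c_0$ is bounded.

\subsection{Statement of the results}

The solutions below are constructed, and are unique, in a class described in Section \ref{S2}, which is contained in $\tU+L^2_{loc}(\R_+;L^\infty)$. When in addition $v_0\in\dot H^{1/2}$ and $c_0\in H^{1/2}$, they are the Fujita--Kato solutions considered in \cite{CN,Ch26}, whose lifespan is therefore infinite.

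\subsubsection{Existence and convergence}

\begin{thm}\label{T1}
Let $\Co\geq1$ and $0<\delta<\frac12$. Let $2\leq p<\frac2\delta$ and $\frac2p+\frac3r=1$, with $\frac1r<\frac12-\delta$. There are $\eta_0,\Fo>0$, depending only on $\nu,\nu',\Co,\delta,p$, with the following property. If $\ee>0$,
$$
\|\tU_0\|_{L^2(\R^2)}\leq\Co\qquad\text{and}\qquad\|(v_0,c_0)\|_{\dot H^{\frac12+\delta}}\leq\eta_0\,\ee^{-\frac\delta2},
$$
then \eqref{MHD} has a global solution with data \eqref{data}, and
$$
\|(u,b)-(\tu,\tb+c)\|_{L^pL^r}\leq\Fo\,\ee^{\frac\delta2}\,\|(v_0,c_0)\|_{\dot H^{\frac12+\delta}} .
$$
\end{thm}
The pair $(p,r)=(2,\infty)$ is always allowed. For $\delta\leq\frac14$ the condition on $\frac1r$ follows from $p<\frac2\delta$, so all the exponents of \cite{Ch26} are covered.

We can go further by giving different regularities to $v_0$ and $c_0$. For $\delta,\delta'>0$ put
$$
\eta=\ee^{\frac\delta2}\|v_0\|_{\dot H^{\frac12+\delta}}+\ee^{\frac{\delta'}2}\|c_0\|_{\dot H^{\frac12+\delta'}} .
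$$

\begin{thm}\label{T2}
Let $\Co\geq1$, $0<\delta<1$ and $0<\delta'<\frac23$. There are $\eta_0,\Fo>0$, depending only on $\nu,\nu',\Co,\delta,\delta'$, such that for all $\ee>0$, if $\|\tU_0\|_{L^2}\leq\Co$ and $\eta\leq\eta_0$, then \eqref{MHD} has a global solution with data \eqref{data}, and:
\begin{enumerate}
\item $\|u-\tu\|_{L^2L^\infty}\leq\Fo\,\eta$;
\item $\|b-\tb-c\|_{L^2L^\infty}\leq\Fo\,\eta$, provided that $\delta'<\frac12$ and $\delta+\delta'<1$;
\item $\|b-\tb-c\|_{L^2L^\infty}\leq\Fo\,\eta\,(1+\|c_0\|_{\dot B^{1/2}_{2,1}})$, provided that $c_0\in\dot B^{1/2}_{2,1}$.
\end{enumerate}
\end{thm}
Taking $\tb_0=c_0=0$ gives the result for rotating fluids, with a large 2D part, in the whole range $0<\delta<1$.

\subsubsection{Optimality}

In the next statement the 3D data belong to $H^\infty(\R^3)$ and all the solutions are global.

\begin{thm}\label{T3}
\begin{enumerate}
\item Fix $0<\delta<1$ and $\tU_0\in L^2(\R^2)$, and let $c_0=0$. There is $m>0$ such that for all small $\ee$, every small value of $\eta$ is attained by some $v_0$ for which $\|u-\tu\|_{L^2L^\infty}\geq m\eta$.
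\item If $\delta\geq1$ or $\delta'>\frac23$, there are a fixed $\tU_0$ and a family of 3D data such that, as $\ee\to0$, we have $\eta\to0$ and $\eta^{-1}\|u-\tu\|_{L^2L^\infty}\to\infty$.
\item If $\delta'\geq\frac12$ or $\delta+\delta'>1$, there are a fixed $\tU_0$ and a family of 3D data such that, as $\ee\to0$, we have $\eta\to0$ and $\liminf\|b-\tb-c\|_{L^2L^\infty}>0$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item By the first point, the rate $\ee^{\frac\delta2-\gamma}$ cannot be improved, and convergence fails for $\gamma=\frac\delta2$. By the third point, the $L^2L^\infty$ estimate of Theorem \ref{T1} holds if and only if $\delta<\frac12$.
\item In Theorem \ref{T2} we leave two boundary cases undecided: $\delta'=\frac23$ in the first point, and $\delta+\delta'=1$ with $\delta'<\frac12$ in the second. We make no claim of blow-up outside our ranges.
\end{enumerate}
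\end{rem}

The proofs in \cite{CN,Ch26} estimate a remainder in Sobolev norms by Gronwall's lemma, which limits $c_0$ to logarithmic size. We use instead the fact that the velocity oscillates in time while the magnetic field does not. Only modes with small vertical frequency can then couple the two efficiently, and such modes are small in $L^\infty$ by Bernstein's inequality.

The tools are classical. We use Bourgain's spaces \cite{Bo}, whose dissipative versions are due to Molinet and Ribaud \cite{MR}, and a dyadic resonance analysis as in \cite{Tao}. The vertical weight $|\xi_3|^{1/2}$ comes from the anisotropic theory of the Navier--Stokes equations \cite{Pa}. Norms that change at the frequency $\ee^{-1/2}$ appear in \cite{CMZ}, and data varying slowly in $x_3$ appear in \cite{CG}.

\subsection{Outline of the article}

Section \ref{S2} sets up the equations and the spaces. Section \ref{S3} contains the bilinear estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. The appendix states the results that we quote and proves the Strichartz estimate.

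\section{The functional setting}\label{S2}

Implicit constants may depend on $\nu,\nu',\Co$ and on the exponents, but never on $\ee$. Functions of time are extended by zero to $t<0$.

\subsection{Change of unknown function}

Put $v=u-\tu$, $h=b-\tb$, $d=h-c$, and
$$
\omega(\xi)=\frac{\xi_3}{\ee|\xi|}.
$$
Let $\Pi_\pm(\xi)$ be the orthogonal projections of $\mathbb C^3$ onto the eigenlines of $z\mapsto z\wedge\xi/|\xi|$ for the eigenvalues $\pm i$. Their sum is the Leray projector $\mathbb P$, and the Stokes--Coriolis semigroup is $S(t)=\sum_\pm e^{t(\nu\Delta\mp i\omega(D))}\Pi_\pm$. Define
$$
\cA(f,f')=\frac12\int_0^tS(t-t')\dv(f\otimes f'+f'\otimes f)\,dt',\qquad
\cB(f,f')=\int_0^te^{\nu'(t-t')\Delta}\curl(f\wedge f')\,dt'.
$$
The field $\tu\wedge e_3$ is a gradient. So, with $W=S(t)v_0$, the equations \eqref{MHD} and \eqref{ind} become
\begin{gather}
v=W-\cA(v,v+2\tu)+\cA(h,h+2\tb),\qquad h=e^{\nu't\Delta}c_0+\cB(\tu,h)+\cB(v,h+\tb),\label{vh}\\
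c=e^{\nu't\Delta}c_0+\cB(\tu,c),\qquad d=\cB(\tu,d)+\cB(v,h+\tb).\label{cd}
\end{gather}
We write \eqref{vh} as
\begin{equation}\label{Z}
Z=\Zl+\cL Z+\cQ(Z,Z),\qquad Z=(v,h),\quad\Zl=(W,e^{\nu't\Delta}c_0),
\end{equation}
where $\cL$ collects the terms containing $\tU$ and $\cQ$ is bilinear. For a time interval $I$, we denote by $\cL_I$ the operator obtained on replacing $\tU$ by $1_I\tU$.

\subsection{Function spaces}

For dyadic numbers $\ka\leq\la$, let $P_{\la,\ka}$ be the sharp Fourier projection onto the \emph{block}
$$
\{\la\leq|\xi|<2\la,\ \ \ka\leq|\xi_3|<2\ka\}.
$$
Fix $\frac14\leq\sigma<\frac12$. For a \emph{type} $\iota\in\{-1,0,1\}$ and a function $f(t,x)$ with spatial spectrum in $\{\la\leq|\xi|<2\la\}$, put
$$
\|f\|_{X_\iota}=\la\,\big\|M_\iota^\sigma\hat f\big\|_{L^2_{\tau,\xi}},\qquad
M_\iota=\big(1+\la^{-4}(\tau+\iota\omega(\xi))^2\big)^{\frac12}.
$$
The components $\Pi_\pm v$ have type $\pm1$. Magnetic fields and 2D fields have type $0$. Since $\omega$ is odd, these norms are invariant under complex conjugation.

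Up to the unitary group $e^{it\iota\omega(D)}$ and a dilation in time, $X_\iota$ is $H^\sigma(\R;L^2)$. Sobolev's embedding therefore gives
\begin{equation}\label{sob}
\|f\|_{L^qL^2}\lesssim\la^{-2/q}\|f\|_{X_\iota},\qquad2\leq q\leq q_*:=\tfrac2{1-2\sigma}.
\end{equation}
As $\sigma<\frac12$, multiplication by $1_I$ is bounded on $X_\iota$ uniformly in the interval $I$, and $\|1_If\|_{X_\iota}\to0$ when $|I|\to0$.

Let $\nu_{\pm1}=\nu$ and $\nu_0=\nu'$. We denote by $\cD_\iota$ any operator of the form
$$
\cD_\iota F=\int_0^te^{(t-t')(\nu_\iota\Delta-i\iota\omega(D))}q(D)F(t')\,dt',\qquad|q(\xi)|\lesssim|\xi|.
$$
Since $|i(\tau+\iota\omega)+\nu_\iota|\xi|^2|\sim\la^2M_\iota$ and $\sigma<\frac12$, we have, at frequency $\la$,
\begin{gather}
\|1_{t>0}\,e^{t(\nu_\iota\Delta-i\iota\omega(D))}f\|_{X_\iota}\lesssim\|f\|_{L^2},\label{free}\\
\|\cD_\iota F\|_{X_\iota}\lesssim\|M_\iota^{-\sigma}\hat F\|_{L^2}\lesssim\|F\|_{L^2L^2},\qquad
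\|\cD_\iota F\|_{X_\iota}\lesssim\la\|F\|_{L^1L^2}.\label{duh}
\end{gather}
The last bound follows from \eqref{free} and Minkowski's inequality.

On a block, a wave performs about $\ka/(\ee\la^3)$ oscillations during the diffusion time $\la^{-2}$. We accordingly set
$$
g(\la,\ka)=\min\Big(1,\frac{\ee\la^3}\ka\Big).
$$
Note that $g(\la,\ka)\geq\min(1,\ee\la^2)$ for $\ka\leq\la$. The following lemma is proved in the appendix.

\begin{lem}\label{Lstr}
Let $\frac2p+\frac3r=1$, $\vartheta\geq0$ and $\vartheta+\frac3{2r}<\sigma$. Assume that $\iota=\pm1$ or that $\vartheta=0$. If $f$ has spectrum in the block $(\la,\ka)$, then
$$
\|f\|_{L^pL^r}\lesssim\ka^{\frac12}(\la/\ka)^{\frac1r}g(\la,\ka)^\vartheta\|f\|_{X_\iota}.
$$
\end{lem}

We call the parameters $(\sigma,\theta,\theta',\beta,s)$ \emph{admissible} if
\begin{equation}\label{adm}
0\leq\beta\leq\theta'\leq\theta,\qquad s\geq0,\qquad\theta+s<\sigma,\qquad3\theta'-\beta+s<2\sigma .
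\end{equation}
The parameter $s$ is needed only for the exponents $r<\infty$ in Theorem \ref{T1}. Define the weights
$$
\rho(\la)=\min(1,\ee\la^2)^{-\beta/2},\qquad\pi_\vartheta(\la,\ka)=g(\la,\ka)^\vartheta\rho(\la),\qquad
m_\vartheta(\la,\ka)=\ka^{\frac12}(\la/\ka)^s\pi_\vartheta(\la,\ka).
$$
The spaces $\bV$ (for divergence-free velocities) and $\bH$ (for magnetic fields) consist of the sums of blocks for which
$$
\|v\|_\bV=\sum_\pm\sum_{\ka\leq\la}m_\theta(\la,\ka)\|P_{\la,\ka}\Pi_\pm v\|_{X_{\pm1}},\qquad
\|h\|_\bH=\sum_{\ka\leq\la}m_{\theta'}(\la,\ka)\|P_{\la,\ka}h\|_{X_0}
$$
are finite. We put $\bX=\bV\times\bH$. We denote by $\bH_0$ the space $\bH$ obtained for $\theta'=\beta=0$, with the same $\sigma$ and $s$. By Lemma \ref{Lstr}, if $s=\frac1r$,
\begin{equation}\label{emb}
\bV\hookrightarrow L^pL^r\ \text{ when }\theta+\tfrac32s<\sigma,\qquad
\bH_0\hookrightarrow L^pL^r\ \text{ when }\tfrac32s<\sigma.
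\end{equation}

We also have $\bX\subset L^2_{loc}L^\infty$. Indeed, for blocks with $\ee\la^2\geq1$ we have $g=1$ and Lemma \ref{Lstr} applies. For the other blocks, Bernstein's inequality and \eqref{sob} give $\|f\|_{L^{q_*}L^\infty}\lesssim\la^{2\sigma}\ka^{1/2}\|f\|_{X_\iota}$, and $\la^{2\sigma}\leq\ee^{-\sigma}g^\sigma$. So products may be computed block by block, and a solution of \eqref{Z} in $\bX$ solves \eqref{MHD} in the sense of distributions.

\begin{lem}\label{Ldata}
If $0<\delta<2\theta-\beta$ and $0<\delta'<2\theta'-\beta$, then $\|\Zl\|_\bX\lesssim\eta$.
\end{lem}
\textbf{Proof:} let $\vartheta\in\{\theta,\theta'\}$. As $g(\la,\ka)\leq\frac\la\ka\min(1,\ee\la^2)$ and $\vartheta+s<\frac12$,
\begin{equation}\label{summ}
\sum_{\ka\leq\la}m_\vartheta(\la,\ka)\lesssim\la^{\frac12}\min(1,\sqrt\ee\,\la)^{2\vartheta-\beta}.
\end{equation}
We conclude by \eqref{free} and the bound $\sum_\la\la^{-\delta}\min(1,\sqrt\ee\la)^{2\theta-\beta}\lesssim\ee^{\delta/2}$, together with its analogue for $(\delta',\theta')$. $\blacksquare$

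\subsection{Study of the limit system}

For a function $\tf(t,x_h)$, let $\tf_\la$ be its projection onto $\{\la\leq|\xi_h|<2\la\}$. Put $\|\tf\|_{\tilde X}=\sup_\la\|\tf_\la\|_{X_0}$, where the norms are now taken on $\R\times\R^2$.

\begin{lem}\label{L2D}
There is $\chi>0$ such that $\|1_I\tU\|_{\tilde X}\lesssim\|\nabla\tU\|^\chi_{L^2(I\times\R^2)}$ for every interval $I$.
\end{lem}
\textbf{Proof:} the energy inequality \eqref{energy} and Ladyzhenskaya's inequality bound $\tU\otimes\tU$ in $L^2L^2$. Fix $\sigma'\in\,]\sigma,\frac12[$. By Duhamel's formula for \eqref{2D}, together with \eqref{free} and \eqref{duh}, the function $1_I\tU_\la$ is uniformly bounded in the norm $X_0$ with exponent $\sigma'$. Its norm with exponent $0$ is $\lesssim\|\nabla\tU\|_{L^2(I\times\R^2)}$. H\"older's inequality gives the result with $\chi=1-\sigma/\sigma'$. $\blacksquare$

\section{Bilinear estimates}\label{S3}

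\subsection{Interaction of two blocks}

For $i=0,1,2$, consider a block $(\la_i,\ka_i)$ and a type $\iota_i$. The index $0$ refers to the output. Put
$$
\La=\max(\la_1,\la_2),\qquad\la_-=\min(\la_1,\la_2),\qquad K=\max(\ka_1,\ka_2).
$$
The blocks interact only if $\la_0\leq4\La$ and $\ka_0\leq4K$. In that case the two largest of the $\la_i$ are comparable, and so are the two largest of the $\ka_i$.

We say that $R\geq0$ is a \emph{gap} if $|\sum_i\iota_i\omega(\xi_i)|\geq R$ whenever the $\xi_i$ lie in their blocks and $\xi_0+\xi_1+\xi_2=0$. The value $R=0$ is always a gap.

\begin{lem}\label{Ltri}
Let $f_1,f_2$ have spectra in their blocks, let $f_0=P_{\la_0,\ka_0}\cD_{\iota_0}(f_1f_2)$, and let $R$ be a gap. Then
$$
\|f_0\|_{X_{\iota_0}}\lesssim\frac{\la_0}\La\,\big(\min_i\ka_i\big)^{\frac12}\,\Gamma\,\|f_1\|_{X_{\iota_1}}\|f_2\|_{X_{\iota_2}},
\qquad\Gamma=\Big(\frac{\la_-^2}{\max(\La^2,R)}\Big)^\sigma .
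$$
If $f_2$ is a 2D function of frequency $\la_2$, then $\ka_0=\ka_1$, and the same bound holds without the factor $(\min_i\ka_i)^{1/2}$.
\end{lem}
\textbf{Proof:} let $\la_*=\min_i\la_i\leq\la_-$ and $\ka_*=\min_i\ka_i$. By \eqref{duh} and duality, it suffices to prove that
$$
\Big|\iint\phi_0\phi_1\phi_2\,dx\,dt\Big|\lesssim\La^{-1}\ka_*^{\frac12}\la_*^{2\sigma}\max(\La^2,R)^{-\sigma}
$$
when $\phi_i$ has spectrum in the $i$-th block and $\|\phi_i\|_{X_{\iota_i}}\leq1$. Apply the Cauchy--Schwarz inequality in the horizontal frequencies and then in the vertical ones. At fixed time this gives
$$
\Big|\int\phi_0\phi_1\phi_2\,dx\Big|\lesssim\la_*\ka_*^{\frac12}\prod_i\|\phi_i(t)\|_{L^2}.
$$
When $\phi_2$ is a 2D function, its vertical frequency is zero and the factor $\ka_*^{1/2}$ is absent.

It remains to integrate in time, using \eqref{sob}. We call \emph{low} one function of frequency $\la_*$. We call \emph{high} the other two, whose frequencies are comparable to $\La$.

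If $R\leq\La^2$, we put the high functions in $L^2_t$ and $L^{1/\sigma}_t$, and the low one in $L^{q_*}_t$. This gives $\La^{-1-2\sigma}\la_*^{2\sigma-1}$, as required.

Now let $R>\La^2$. The time frequencies add up to zero, so $|\tau_i+\iota_i\omega(\xi_i)|\geq R/3$ for some $i$. The integral thus splits into three terms, in each of which one function is localized in this region. The $L^2L^2$ norm of that function is $\lesssim\la_i^{2\sigma-1}R^{-\sigma}$. If it is high, we use the same exponents as before, with this function in $L^2_t$. If it is low, we put both high functions in $L^4_t$, which is possible since $q_*\geq4$. In both cases we obtain $\La^{-1}\la_*^{2\sigma-1}R^{-\sigma}$. $\blacksquare$

\medskip
On the $i$-th block we have $|\omega|\geq\ka_i/(2\ee\la_i)$. Consequently $R=\ka_i/(4\ee\la_i)$ is a gap in each of the following situations.
\begin{itemize}
\item[(G1)] The index $i$ is the only one of nonzero type.
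\item[(G2)] We have $\{i,j\}=\{1,2\}$, $\iota_i\neq0$ and $\la_i\leq2^{-6}\la_j$, and either $\ka_j\leq\ka_i$ or $f_j$ is a 2D function.
\end{itemize}
Indeed, in (G2) we have $|\omega(\xi_j)|+|\omega(\xi_0)|\leq10\ka_i/(\ee\la_j)\leq\ka_i/(4\ee\la_i)$.

\subsection{Estimates in the weighted spaces}

\begin{prop}\label{Pbil}
For admissible parameters we have
\begin{gather}
\|\cA(v,v')\|_\bV\lesssim\|v\|_\bV\|v'\|_\bV,\quad
\|\cA(h,h')\|_\bV\lesssim\|h\|_\bH\|h'\|_\bH,\quad
\|\cB(v,h)\|_\bH\lesssim\|v\|_\bV\|h\|_\bH,\label{B1}\\
\|\cA(v,\tf)\|_\bV+\|\cB(v,\tf)\|_\bH\lesssim\|v\|_\bV\|\tf\|_{\tilde X},\quad
\|\cA(h,\tf)\|_\bV+\|\cB(\tf,h)\|_\bH\lesssim\|h\|_\bH\|\tf\|_{\tilde X}.\label{B2}
\end{gather}
If $\beta=\theta'$, then also
\begin{equation}\label{B3}
\|\cB(v,h)\|_{\bH_0}\lesssim\|v\|_\bV\|h\|_\bH.
\end{equation}
\end{prop}
\textbf{Proof:} we keep the notation of Lemma \ref{Ltri}. Let $\pi_i$ be the weight $\pi_\theta$ or $\pi_{\theta'}$ of the $i$-th block, according to its space, with $\pi_0=1$ in the case of \eqref{B3}. Put
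$$
n_i=\ka_i^{\frac12}\pi_i\|f_i\|_{X_{\iota_i}},\qquad g_i=g(\la_i,\ka_i),\qquad G=g(\La,K).
$$
Let $\bar\pi$ be the output weight evaluated at $(\La,K)$. It equals $G^\theta\rho(\La)$, $G^{\theta'}\rho(\La)$ or $1$.

\medskip\noindent\emph{Step 1: three inequalities on the weights.}
The function $g$ increases with $\la$, and $g(\La,\ka_0)\lesssim GK/\ka_0$. As $\beta<\frac12$, this gives
\begin{equation}\label{W0}
\pi_0\lesssim(\La/\la_0)^{\frac12}(K/\ka_0)^\theta\,\bar\pi .
\end{equation}
For $\la\geq\ka$, the function $\la\mapsto\pi_{\theta'}(\la,\ka)$ equals $1$ when $\ee\la^2\geq1$. Elsewhere its logarithmic derivative with respect to $\ln\la$ is at most $3\theta'-\beta$. So for a magnetic input $f_i$,
\begin{equation}\label{WH}
\pi_i\geq(\la_i/\La)^{3\theta'-\beta}\,G^{\theta'}\rho(\La).
\end{equation}
Finally, let $f_i$ be a velocity input, let $j$ be the other input index, and suppose that $R=\ka_i/(4\ee\la_i)$ is a gap. Since $\la_-=\la_i\la_j/\La$, we have $\Gamma\lesssim(\la_j/\La)^{2\sigma}\min(\la_i^2/\La^2,g_i)^\sigma$. As $\rho$ is nonincreasing,
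\begin{equation}\label{WV}
\Gamma\rho(\La)\lesssim(\la_j/\La)^{2\sigma}(\la_i/\La)^{2(\sigma-\theta)}\,\pi_i .
\end{equation}

\medskip\noindent\emph{Step 2: two 3D inputs.}
We claim that in all the cases of \eqref{B1} and \eqref{B3},
\begin{equation}\label{goal}
n_0\lesssim(\la_0/\La)^{\frac12}(\ka_0/K)^{\frac12-\theta}\,n_1n_2 .
\end{equation}
This suffices. Indeed, $(\la_0/\ka_0)^s\lesssim(K/\ka_0)^s(\la_1/\ka_1)^s(\la_2/\ka_2)^s$ and $\theta+s<\frac12$. So we may sum over $\la_0\leq4\La$ and $\ka_0\leq4K$, and then over the inputs.

The two largest $\ka_i$ are comparable, so $(\ka_0\min_i\ka_i)^{1/2}\lesssim(\ka_1\ka_2)^{1/2}\ka_0/K$. Lemma \ref{Ltri} then gives
\begin{equation}\label{n0}
n_0\lesssim\frac{\la_0\ka_0}{\La K}\,\frac{\Gamma\pi_0}{\pi_1\pi_2}\,n_1n_2 .
\end{equation}
By \eqref{W0}, the claim \eqref{goal} is a consequence of
\begin{equation}\label{suff}
\Gamma\bar\pi\lesssim(K/\ka_0)^{\frac12}\pi_1\pi_2 .
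\end{equation}
We now go through the terms, recalling that $3\theta'-\beta<2\sigma$.

\smallskip\noindent
$\bullet$ \emph{The term $\cB(v,h)$.} Let $f_1$ be the velocity. By (G1), we may use \eqref{WV} with $i=1$. Together with \eqref{WH} for $i=2$, it gives
$$
\pi_1\pi_2\gtrsim\Gamma\,G^{\theta'}\rho(\La)^2 .
$$
As $\rho\geq1$, this proves \eqref{suff} for the target $\bH$. If $\beta=\theta'$, then $G^{\theta'}\rho(\La)^2\geq1$, because $G\geq\min(1,\ee\La^2)$. This proves \eqref{suff} for the target $\bH_0$.

\smallskip\noindent
$\bullet$ \emph{The term $\cA(h,h')$.} By (G1) with $i=0$,
\begin{equation}\label{Ghh}
\Gamma\lesssim(\la_-/\La)^{2\sigma}(GK/\ka_0)^\sigma .
\end{equation}
By \eqref{WH}, $\pi_1\pi_2\geq(\la_-/\La)^{2\sigma}G^{2\theta'}\rho(\La)$. As $\sigma+\theta\geq2\theta'$ and $\sigma<\frac12$, we obtain \eqref{suff}.

\smallskip\noindent
$\bullet$ \emph{The term $\cA(v,v')$.} We may assume that $\ka_1\leq\ka_2=K$.

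If $\la_2\leq2^{-6}\la_1$, then (G2) and \eqref{WV} give $\Gamma\lesssim\pi_2$. Moreover $\bar\pi\leq\pi_1$, since $\La=\la_1$ and $K\geq\ka_1$. So \eqref{suff} holds.

Otherwise $\la_2\sim\La$ and $\bar\pi\sim\pi_2$. In this case we do not use Lemma \ref{Ltri}. By \eqref{duh} and Lemma \ref{Lstr},
$$
\|f_0\|_{X_{\iota_0}}\lesssim\la_0\|f_1\|_{L^2L^\infty}\|f_2\|_{L^2L^2}\lesssim\frac{\la_0}\La\,n_1\|f_2\|_{X_{\iota_2}} .
$$
Multiplying by $\ka_0^{1/2}\pi_0$ and using \eqref{W0}, we get \eqref{goal}.

\medskip\noindent\emph{Step 3: one 2D input.}
Let $f_2=\tf_{\la_2}$, so that $\ka_0=\ka_1=K$. Lemma \ref{Ltri} and \eqref{W0} give
$$
n_0\lesssim(\la_0/\La)^{\frac12}\,\frac{\Gamma\bar\pi}{\pi_1}\,n_1\|\tf\|_{\tilde X}.
$$
Put $\zeta=\min(2\sigma-2\theta,\ 2\sigma-3\theta'+\beta)$. By \eqref{adm}, $\zeta>s$. We claim that $\Gamma\bar\pi\lesssim(\la_-/\La)^\zeta\pi_1$.
\begin{itemize}
\item If $f_1$ is magnetic, take $R=0$ and use \eqref{WH}, noting that $\bar\pi\leq G^{\theta'}\rho(\La)$.
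\item If $f_1$ is a velocity and the output is magnetic, use (G1), \eqref{WV} and $\bar\pi\leq\rho(\La)$.
\item If both are velocities and $\la_1\leq2^{-6}\la_2$, argue in the same way with (G2).
\item If both are velocities and $\la_1>2^{-6}\la_2$, then $\bar\pi\sim\pi_1$, and $R=0$ suffices.
\end{itemize}
The factor $(\la/\ka)^s$ in the weights costs $(\la_0/\la_1)^s\lesssim(\La/\la_-)^s$. For fixed $\la_1$, the series $\sum_{\la_2}\sum_{\la_0\leq4\La}(\la_0/\La)^{1/2}(\la_-/\La)^{\zeta-s}$ is bounded by a constant. This proves \eqref{B2}. $\blacksquare$

\section{Strong solutions}\label{S4}

\subsection{Existence and uniqueness}

\begin{prop}\label{Pex}
Let the parameters be admissible and $\|\tU_0\|_{L^2}\leq\Co$. There is $\eta_1>0$, independent of $\ee$, such that if $\|\Zl\|_\bX\leq\eta_1$, then \eqref{vh} and \eqref{cd} have solutions with
$$
\|Z\|_\bX+\|c\|_\bH\lesssim\|\Zl\|_\bX .
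$$
They do not depend on the choice of the parameters for which this smallness holds. Any solution $Z'$ on $[0,T]$ with $1_{[0,T]}Z'\in\bX$ equals $Z$ on $[0,T]$, and the same is true for $c$. Moreover,
\begin{align}
\|d\|_{\bH_0}&\lesssim\|v\|_\bV&&\text{if }\beta=\theta',\label{d1}\\
\|d\|_{\bH_0}&\lesssim\|v\|_\bV(1+\|c\|_{\bH_0})&&\text{if }\beta=0\text{ and }c\in\bH_0.\label{d2}
\end{align}
\end{prop}
\textbf{Proof:} by Lemma \ref{L2D}, \eqref{B2} and \eqref{energy}, we can cut $\R_+$ into consecutive intervals $I_1,\dots,I_J$, with $J\lesssim1$, such that $\|\cL_{I_j}\|\leq\frac12$ on $\bX$. The function $\cL_{I_j}Z$ vanishes before $I_j$, so $\cL_{I_i}\cL_{I_j}=0$ for $i<j$. Hence, for $z\in\mathbb C$,
$$
1-z\cL=(1-z\cL_{I_1})\cdots(1-z\cL_{I_J}).
$$
It follows that $\cL$ has spectral radius at most $\frac12$, and that $(1-\cL)^{-1}=\sum_n\cL^n$ has norm at most $2^J$. The same argument applies to $\cB(\tu,\cdot)$, on $\bH$ and on $\bH_0$. This defines $c$.

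By \eqref{B1}, if $\eta_1$ is small, the map $Z\mapsto(1-\cL)^{-1}(\Zl+\cQ(Z,Z))$ is a contraction of the ball of radius $2^{J+1}\|\Zl\|_\bX$. Its iterates starting from $0$ do not depend on the parameters, so neither does the fixed point.

For uniqueness, suppose that $Z'=Z$ up to a time $t_0<T$, and let $I=[t_0,t_0+t_1]\subset[0,T]$. The function $Y=1_I(Z-Z')$ satisfies
$$
Y=1_I\big(\cL_IY+\cQ(1_IZ,Y)+\cQ(Y,1_IZ')\big).
$$
As $t_1\to0$, the norms of $\cL_I$, $1_IZ$ and $1_IZ'$ tend to zero, the last two by dominated convergence over the blocks. So $Y=0$ for small $t_1$, and uniqueness follows. The proof for $c$ is the same.

Next, \eqref{cd} gives $d=(1-\cB(\tu,\cdot))^{-1}\cB(v,h+\tb)$. Replacing $(\theta',\beta)$ by $(0,0)$ preserves admissibility and can only decrease the norm of $\bV$. So \eqref{B1} and \eqref{B2} give
\begin{equation}\label{B4}
\|\cB(v,\tb)\|_{\bH_0}\lesssim\|v\|_\bV\|\tb\|_{\tilde X},\qquad\|\cB(v,f)\|_{\bH_0}\lesssim\|v\|_\bV\|f\|_{\bH_0}.
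\end{equation}
If $\beta=\theta'$, then \eqref{d1} follows from \eqref{B3} and \eqref{B4}. If $\beta=0$, then $\bH_0\subset\bH$. Write $h=c+d$. For small $\eta_1$, the operator $(1-\cB(\tu,\cdot))^{-1}\cB(v,\cdot)$ has norm at most $\frac12$ on both spaces. Hence $d\in\bH_0$, and \eqref{d2} follows from \eqref{B4}. $\blacksquare$

\begin{prop}\label{PFK}
In Proposition \ref{Pex}, assume also that $\theta'>0$, $v_0\in\dot H^{1/2}\cap\dot H^{\ell_0}$ and $c_0\in H^{\ell_0}$, for some $\ell_0\in\,]\frac12,1[$. Then the Fujita--Kato solution is global and equals $\tU+Z$.
\end{prop}
\textbf{Proof:} let $\tU+Z'$ be the Fujita--Kato solution, let $T^*$ be its lifespan, and let $T<T^*$. For $\ell\in\{\frac12,\ell_0\}$ we have $Z'\in L^\infty_T\dot H^\ell\cap L^2_T\dot H^{\ell+1}$ (see the appendix). By \eqref{prod}, the bilinear terms in the equation for $Z'$ belong to $L^2_T\dot H^{\ell-1}$. By \eqref{duh}, each block of their Duhamel integral on $[0,T]$ has $X_\iota$ norm at most $C_T\min(\la^{-1/2},\la^{-\ell_0})$. This is summable against \eqref{summ}, because $2\theta'>\beta$. So $1_{[0,T]}Z'\in\bX$, and $Z'=Z$ on $[0,T^*[$. The same argument identifies $c$ with the Sobolev solution of \eqref{ind}.

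Now use \eqref{prod} for the terms containing $\tU$, and $\|Z\otimes Z\|_{\dot H^{1/2}}\lesssim\|Z\|_{L^\infty}\|Z\|_{\dot H^{1/2}}$ for the others. We get
$$
\frac d{dt}\|Z\|^2_{\dot H^{1/2}}+\min(\nu,\nu')\|\nabla Z\|^2_{\dot H^{1/2}}\lesssim\big(\|Z\|^2_{L^\infty}+\|\nabla\tU\|^2_{L^2}\big)\|Z\|^2_{\dot H^{1/2}} .
$$
Since $Z\in L^2_{loc}(\R_+;L^\infty)$, Gronwall's lemma and the continuation criterion give $T^*=\infty$. $\blacksquare$

\subsection{Proof of Theorem \ref{T2}}

We take $s=0$. First let $\beta=0$, and choose successively
$$
\tfrac{\delta'}2<\theta'<\tfrac13,\qquad\max(\tfrac\delta2,\theta')<\theta<\tfrac12,\qquad
\max(\theta,\tfrac32\theta',\tfrac14)<\sigma<\tfrac12 .
$$
These parameters are admissible, and Lemma \ref{Ldata} gives $\|\Zl\|_\bX\lesssim\eta$. Proposition \ref{Pex} and \eqref{emb} give the global solution and the first point. By \eqref{free} and the invertibility of $1-\cB(\tu,\cdot)$ on $\bH_0$, we have $\|c\|_{\bH_0}\lesssim\|c_0\|_{\dot B^{1/2}_{2,1}}$. So the third point follows from \eqref{d2}.

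For the second point, choose instead
$$
\delta'<\beta=\theta'<\min(\tfrac12,1-\delta),\qquad\max(\beta,\tfrac{\delta+\beta}2)<\theta<\tfrac12,\qquad
\max(\theta,\tfrac14)<\sigma<\tfrac12 .
$$
These parameters are admissible, since $3\theta'-\beta=2\theta'<2\sigma$, and Lemma \ref{Ldata} applies again. We conclude by \eqref{d1} and \eqref{emb}. $\blacksquare$

\subsection{Proof of Theorem \ref{T1}}

Take $\delta'=\delta$ and $s=\frac1r$. The assumptions read $\delta+3s<1$ and $\delta+s<\frac12$.

For the velocity, take $\beta=0$, $\theta=\theta'$ slightly larger than $\frac\delta2$, and $\sigma$ close to $\frac12$. Then $\theta+\frac32s<\sigma$ and $3\theta+s<2\sigma$. Lemma \ref{Ldata}, Proposition \ref{Pex} and \eqref{emb} give $\|v\|_{L^pL^r}\lesssim\eta$.

For the magnetic field, take $\beta=\theta=\theta'$ slightly larger than $\delta$, and $\sigma$ close to $\frac12$. Then $\theta+s<\sigma$ and $\frac32s<\sigma$, and the parameters are admissible. Lemma \ref{Ldata}, \eqref{d1} and \eqref{emb} give $\|d\|_{L^pL^r}\lesssim\eta$. $\blacksquare$

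\section{Optimality}\label{S5}

This section proves Theorem \ref{T3}.

\subsection{The rate}

Fix a real divergence-free Schwartz field $f$, with spectrum in an annulus and $\|f\|_{\dot H^{1/2+\delta}}=1$. Let $v_0=\eta\,\ee^{-1/2}f(x/\sqrt\ee)$ and $I=[0,\ee]$. By scaling, $\|W\|_{L^2(I;L^\infty)}=2m\eta$, where $m>0$ depends neither on $\ee$ nor on $\eta$. On $I$ we have $Z-\Zl=\cL_IZ+\cQ(Z,Z)$. With the first choice of parameters in the proof of Theorem \ref{T2}, this gives
$$
\|v-W\|_{L^2(I;L^\infty)}\lesssim(\|1_I\tU\|_{\tilde X}+\eta)\,\eta .
$$
By Lemma \ref{L2D}, the left-hand side is at most $m\eta$ when $\ee$ and $\eta$ are small. This proves the first point.

\medskip
From now on we fix the admissible parameters
$$
\beta=s=0,\qquad\theta'=0.3,\qquad\theta=0.45,\qquad\sigma=0.48 .
$$
The solutions are those of Propositions \ref{Pex} and \ref{PFK}.

\subsection{The case $\delta\geq1$}

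Take $\tU_0=0$ and $c_0=0$. Let $\hat f=1_E\,\Pi_+e_3$, where
$$
E=\{1\leq|\xi|\leq2,\ \ |\xi_3|\leq\tfrac12,\ \ |\xi_3|(|\xi|-1)\leq\ee\}.
$$
For axisymmetric sets the volume element is $2\pi|\xi|\,d|\xi|\,d\xi_3$. Hence $|E|\sim\ee|\ln\ee|$, and $\|f\|_{\dot H^{1/2+\delta}}\sim|E|^{1/2}$. At the point $x=(0,0,t/\ee)$,
$$
e_3\cdot S(t)f(x)=(2\pi)^{-3}\int_Ee^{i\frac t\ee\xi_3(1-|\xi|^{-1})}\,e^{-\nu t|\xi|^2}\,\frac{|\xi_h|^2}{2|\xi|^2}\,d\xi .
$$
For $0\leq t\leq1$ the phase lies in $[-1,1]$, so $\|S(t)f\|_{L^2L^\infty}\gtrsim|E|$. Therefore the real or the imaginary part $f'$ of $f$ satisfies
$$
\|S(t)f'\|_{L^2L^\infty}\gtrsim(\ee|\ln\ee|)^{\frac12}\|f'\|_{\dot H^{1/2+\delta}},\qquad f'\neq0 .
$$
For fixed $\ee$ and $v_0=\alpha f'$, we have $\|v-W\|_{L^2L^\infty}=O(\alpha^2)$ as $\alpha\to0$. Taking $\alpha=\alpha(\ee)$ small enough, we obtain $\eta\to0$ and $\|v\|_{L^2L^\infty}\gtrsim|\ln\ee|^{1/2}\eta$.

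\subsection{Slowly varying data}

Fix real Schwartz functions as follows.
\begin{itemize}
\item $V(x_h)$ and $V'(x_h)$ are horizontal divergence-free fields with spectra in $\{1<|\xi_h|<2\}$, and $V(0)=e_1$, $V'(0)=e_2$.
\item $\phi(x_3)$ has spectrum in $\{1<|\xi_3|<2\}$, and $\phi(0)=1$.
\item $\psi(x_h)$ is nonzero and has spectrum in $\{8<|\xi_h|<16\}$.
\end{itemize}
Put $N=\lfloor\ln|\ln\ee|\rfloor$ and $k=\ee N^{-1/2}$, and define
$$
V_\mu(x)=V(\mu x_h)\phi(kx_3)\quad(k\leq\mu\leq1),\qquad Y(x)=V'(x_h)\phi(x_3).
$$
The spectrum of $V_\mu$ meets a bounded number of blocks, all with $\la\sim\mu$ and $\ka\sim k$. Moreover $\|V_\mu\|_{L^2}\sim\mu^{-1}k^{-1/2}$.

We take $\tu_0=0$ and $\tb_0=a\psi e_3$, where $a\geq0$ is small and fixed. Then
$$
\tu=0,\qquad\tb=a\,e^{\nu't\Delta}\psi\,e_3,\qquad c=e^{\nu't\Delta}c_0 .
$$
Below, $o(\cdot)$ refers to $\ee\to0$, and the constants do not depend on $a$. We put $v^1=W+2\cA(c,\tb)$.

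\begin{lem}\label{Lexp}
Assume that $\|\Zl\|_\bX\to0$, and that $\|v^1\|_\bV\leq A$ and $\|\cA(c,c)\|_\bV=o(A)$ for some $A=A(\ee)$. Then
$$
\|v-v^1\|_\bV\lesssim(a+o(1))A,\qquad\|d-\cB(v^1,c)\|_{\bH_0}\lesssim(a+o(1))A\,(1+\|c\|_{\bH_0}).
$$
\end{lem}
\textbf{Proof:} we have $\|\tb\|_{\tilde X}\lesssim a$ and $d=\cB(v,h+\tb)$, so $\|d\|_\bH\lesssim\|v\|_\bV$. From
$$
v-v^1=\cA(c,c)-\cA(v,v)+\cA(d,h+c+2\tb)
$$
we get $\|v-v^1\|_\bV\lesssim(a+o(1))\|v\|_\bV+o(A)$. For small $a$ this gives the first bound. The second follows from \eqref{d2}, \eqref{B4} and the identity
$$
d-\cB(v^1,c)=\cB(v,\tb)+\cB(v-v^1,c)+\cB(v,d).\qquad\blacksquare
$$

We need two more observations. First, let $y=e^{\nu't\Delta}Y$, whose blocks have $\la\sim\ka\sim1$. Then
\begin{equation}\label{Y}
\|y\|_{\bH_0}\lesssim1,\qquad\|y\|_\bH\lesssim\ee^{0.3},\qquad\|\cA(y,y)\|_\bV+\|\cA(y,\tb)\|_\bV\lesssim\ee^{0.9}.
\end{equation}
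The first two bounds follow from \eqref{free}. For the last one, Lemma \ref{Ltri} with the gap (G1) gives $\Gamma\pi_0\lesssim(\ee/\ka_0)^{\sigma+\theta}$, as in \eqref{Ghh}. We then sum as in \eqref{n0}, using $0.9<\sigma+\theta<1$.

Second, let $\Phi$ be either $V_k$ or $\frac1N\sum_{n=1}^NV_{2^{-n}}$, and put $\Phi_t=e^{\nu't\Delta}\Phi$. Then
\begin{equation}\label{Phi}
\|\cA(\Phi_t,\tb)\|_\bV\lesssim a,\qquad2\cA(\Phi_t,\tb)\to a\,w\,e_3,\quad\text{where }
w=\int_0^te^{\nu(t-t')\Delta}\partial_1e^{\nu't'\Delta}\psi\,dt' .
\end{equation}
Indeed, the spectrum of $\Phi_t\otimes\tb$ meets a bounded number of blocks, with $\la\sim1$ and $\ka\sim k$. Its $L^2L^2$ norm is at most $\|\tb\|_{L^2L^2}\|\Phi\|_{L^\infty_{x_h}L^2_{x_3}}\lesssim ak^{-1/2}$. So the bound follows from \eqref{duh}.

The limit in \eqref{Phi}, like those below, is locally uniform in $(t,x)$ and is computed in Fourier variables. The function $\hat\Phi$ has bounded $L^1$ norm and bounded support, its mass concentrates at the origin, and $\Phi(0)=e_1$. Thus $\Phi_t\to e_1$ and $\nabla\Phi_t\to0$. On the spectrum of the product we have $|\omega|\lesssim k/\ee\to0$ and $\mathbb P(\xi)e_3\to e_3$, which gives the limit. In the same way,
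\begin{equation}\label{SV}
S(t)V_1\to e^{\nu t\Delta}V .
\end{equation}
In all these limits the spatial Fourier transforms have bounded $L^1$ norms and bounded supports. So we may also pass to the limit in $\cB(\cdot,y)$.

\subsection{End of the proof}

\noindent\emph{The case $\delta'>\frac23$.}
Take $a>0$, $v_0=0$ and $c_0=\alpha V_k$, with $\alpha=\ee^{1/4}$. Then
$$
\eta\sim\alpha\,\ee^{\delta'/2}k^{\delta'-1}=o(\alpha),\qquad\|c\|_\bH\lesssim\alpha k^{-1}(\ee k^2)^{0.3}\leq\ee^{0.15}N .
$$
Hence $\|\cA(c,c)\|_\bV=o(\alpha)$. By \eqref{Phi}, Lemma \ref{Lexp} applies with $A\sim a\alpha$. By Fatou's lemma and \eqref{emb},
$$
\liminf\alpha^{-1}\|v\|_{L^2L^\infty}\geq a\|w\|_{L^2L^\infty}-Ca^2 .
$$
This is positive for small $a$, which completes the proof of the second point.

\medskip\noindent\emph{The case $\delta+\delta'>1$ with $\delta'<\frac12$.}
Choose $\gamma'$ with $\max(0,1-\delta)<\gamma'<\delta'$. Take $a=0$, $v_0=\alpha V_1$ and $c_0=\alpha^{-1}Y$, with $\alpha=\ee^{\gamma'/2}$. Then
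$$
\eta\lesssim\ee^{\frac{\delta+\gamma'-1}2}N^{\frac14}+\ee^{\frac{\delta'-\gamma'}2}\to0 .
$$
We have $\|W\|_\bV\lesssim\alpha$ and $\alpha\geq\ee^{1/4}$. By \eqref{Y}, $\|c\|_\bH\to0$ and $\|\cA(c,c)\|_\bV\lesssim\ee^{0.4}=o(\alpha)$. Lemma \ref{Lexp} with $A\sim\alpha$ gives $d-\cB(S(t)V_1,y)\to0$ in $L^2L^\infty$.

By \eqref{SV}, $\cB(S(t)V_1,y)$ tends to $\cB(e^{\nu t\Delta}V,y)$. The time derivative of this field at $t=0$ is $\curl(\det(V,V')\,\phi\,e_3)$. It is nonzero, because $\det(V,V')$ equals $1$ at the origin and decays at infinity. Hence $\liminf\|d\|_{L^2L^\infty}>0$.

\medskip\noindent\emph{The case $\delta'\geq\frac12$.}
Take $a>0$, $v_0=0$ and
$$
c_0=\alpha\Phi+\alpha^{-1}Y,\qquad\Phi=\frac1N\sum_{n=1}^NV_{2^{-n}},\qquad\alpha=\ee^{\frac14}N^{\frac18}.
$$
The fields $V_{2^{-n}}$ have disjoint spectra, so $\|\Phi\|_{\dot H^1}\sim(Nk)^{-1/2}=\ee^{-1/2}N^{-1/4}$. All the frequencies of $c_0$ are bounded, and therefore
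$$
\eta\lesssim\ee^{\frac14}\|c_0\|_{\dot H^1}\lesssim N^{-\frac18}\to0 .
$$
Moreover $\|\Phi_t\|_\bH\leq\|\Phi_t\|_{\bH_0}\lesssim2^N\leq|\ln\ee|$. Together with \eqref{Y} and \eqref{B1}, this gives $\|c\|_\bH\to0$, $\|c\|_{\bH_0}\lesssim\alpha^{-1}$, and
$$
\|\cA(c,c)\|_\bV+\alpha^{-1}\|\cA(y,\tb)\|_\bV\lesssim\alpha^{-2}\ee^{0.9}+\ee^{0.3}|\ln\ee|+\alpha^2|\ln\ee|^2=o(\alpha).
$$
By \eqref{Phi}, Lemma \ref{Lexp} applies with $A\sim a\alpha$. By \eqref{B4}, $\cB(v^1,c)-\cB(2\cA(\Phi_t,\tb),y)$ tends to zero in $\bH_0$. Using \eqref{Phi} once more,
$$
\liminf\|d\|_{L^2L^\infty}\geq a\,\|\cB(we_3,y)\|_{L^2L^\infty}-Ca^2 .
$$
The second time derivative of $\cB(we_3,y)$ at $t=0$ is $\curl(\partial_1\psi\,e_3\wedge Y)$. Its horizontal part is $-\partial_1\psi\,V'\,\partial_3\phi$, which is a product of nonzero real-analytic functions and so is not identically zero. The lower bound is therefore positive for small $a$. This proves the third point. $\blacksquare$

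\begin{rem}
The computation behind \eqref{SV}, together with Plancherel's theorem in $x_3$, gives
$$
k^{\frac12}\|S(t)V_1(x_h,\cdot)\|_{L^2_{x_3}}\to\|\phi\|_{L^2}\,|e^{\nu t\Delta}V(x_h)| ,
$$
whereas every norm $\|V_1\|_{\dot B^\ell_{2,1}}$ is of order $k^{-1/2}$. So no positive power of $\ee$ can be gained in $L^p_tL^m_{x_h}L^2_{x_3}$ uniformly over a ball of an isotropic Besov space. The anisotropic Strichartz estimates stated in the appendix of \cite{CN} thus need a restriction on the small vertical frequencies. We use neither these estimates nor any of their consequences.
\end{rem}

\section{Appendix}

\subsection{Quoted results}

\noindent\emph{The limit systems} \cite[Theorems 2.1 and 2.2]{CN}. For $\tU_0\in L^2(\R^2)$, System \eqref{2D} has a unique global solution in $C(\R_+;L^2)\cap L^2\dot H^1$, and
\begin{equation}\label{energy}
\|\tU(t)\|^2_{L^2}+2\min(\nu,\nu')\int_0^t\|\nabla\tU\|^2_{L^2}\,dt'\leq\|\tU_0\|^2_{L^2}.
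\end{equation}
For $|\ell|<1$ and $c_0\in\dot H^\ell$, Equation \eqref{ind} has a unique solution in $C(\R_+;\dot H^\ell)\cap L^2\dot H^{\ell+1}$.

\medskip\noindent\emph{Fujita--Kato solutions} \cite[Theorem 5.1]{CN}. For $v_0\in\dot H^{1/2}$ and $c_0\in H^{1/2}$, there is a unique maximal solution $\tU+Z$ such that $Z\in C_T\dot H^{1/2}\cap L^2_T\dot H^{3/2}$ for all $T<T^*$. It propagates $\dot H^\ell$ regularity for $|\ell|<1$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla Z\|^2_{\dot H^{1/2}}\,dt=\infty$.

\medskip\noindent\emph{Product laws} (see the appendix of \cite{CN}). Let $n\in\{2,3\}$, $s_1,s_2<\frac n2$ and $s_1+s_2>0$. Multiplication maps $\dot H^{s_1}(\R^n)\times\dot H^{s_2}(\R^3)$ continuously into $\dot H^{s_1+s_2-n/2}(\R^3)$. Hence, for $\frac12\leq\ell<1$,
\begin{equation}\label{prod}
\begin{gathered}
\|Z\nabla Z\|_{\dot H^{\ell-1}}\lesssim\|Z\|_{\dot H^\ell}\|\nabla Z\|_{\dot H^{1/2}},\qquad
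\|Z\nabla\tU\|_{\dot H^{\ell-1}}\lesssim\|Z\|_{\dot H^\ell}\|\nabla\tU\|_{L^2},\\
\|\tU\nabla Z\|_{\dot H^{\ell-1}}\lesssim\|\tU\|_{\dot H^{1/2}}\|Z\|_{\dot H^{\ell+1/2}}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Dispersion} (Koh, Lee and Takada \cite{KLT1,KLT2}; see also \cite{FLX}). If $\varphi$ is smooth and supported in $\{\frac14\leq|\xi|\leq4\}$, then
\begin{equation}\label{disp}
\sup_{x\in\R^3}\Big|\int e^{ix\cdot\xi+it\xi_3/|\xi|}\varphi(\xi)\,d\xi\Big|\leq\frac{C_\varphi}{1+|t|},\qquad t\in\R.
\end{equation}

\subsection{Proof of Lemma \ref{Lstr}}

When $g=1$ we may replace $\vartheta$ by $0$. So we assume that either $\vartheta=0$, or $\iota=\pm1$ and $g=\ee\la^3/\ka$.

Let $\Theta(\xi)=\varphi(\xi/\la)\varphi_1(\xi_3/\ka)$ be a real smooth cutoff equal to $1$ on the block, with $\varphi$ as in \eqref{disp} and $\varphi_1\in C_c^\infty(\R)$. Let $T$ be the space-time Fourier multiplier with symbol $\Theta M_\iota^{-\sigma}$. Then $TT^*$ is the convolution with
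$$
\la^2B(\la^2t)\,H(t,x),\qquad H(t,x)=(2\pi)^{-3}\int e^{ix\cdot\xi-it\iota\omega(\xi)}\Theta(\xi)^2\,d\xi .
$$
Here $B$ is the Bessel kernel, with $\hat B(\tau)=(1+\tau^2)^{-\sigma}$. It satisfies $|B(t)|\lesssim|t|^{2\sigma-1}e^{-|t|/2}$; see \cite[Chapter V]{St}.

The size of the support of $\Theta$ gives $|H|\lesssim\la^2\ka$. The vertical cutoff acts as a convolution with a measure of bounded mass. So, when $\iota=\pm1$, \eqref{disp} and scaling also give
$$
|H(t,x)|\lesssim\frac{\ee\la^3}{|t|}=\la^2\ka\,\frac g{\la^2|t|}.
$$
Convolution with $H(t)$ is uniformly bounded on $L^2$. As $2\vartheta\leq1-\frac2r$, interpolation bounds its norm from $L^{r'}$ to $L^r$ by $C(\la^2\ka)^{1-2/r}\big(g/(\la^2|t|)\big)^{2\vartheta}$.

The function $|t|^{2\sigma-1-2\vartheta}e^{-|t|/2}$ belongs to $L^{p/2}(\R)$, because $1+2\vartheta-2\sigma<1-\frac3r=\frac2p$. Young's inequality in time gives
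$$
\|TT^*\|_{L^{p'}L^{r'}\to L^pL^r}\lesssim\la^{2-\frac4p}(\la^2\ka)^{1-\frac2r}g^{2\vartheta}
=\big(\la\,\ka^{\frac12}(\la/\ka)^{\frac1r}g^\vartheta\big)^2 .
$$
Finally, $f=TF$ with $\hat F=M_\iota^\sigma\hat f$, and $\|F\|_{L^2L^2}\sim\la^{-1}\|f\|_{X_\iota}$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{AKL} J. Ahn, J. Kim, J. Lee, Global solutions to 3D incompressible rotational MHD system, \textit{J. Evol. Equ.} \textbf{21} (2021), 235--246.

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, II, \textit{Geom. Funct. Anal.} \textbf{3} (1993), 107--156 and 209--262.

\bibitem{Ch23} F. Charve, Asymptotics for the rotating fluids and primitive systems with large ill-prepared initial data in critical spaces, \textit{Tunis. J. Math.} \textbf{5} (2023), 171--213.

\bibitem{Ch26} F. Charve, Improved convergence rates and larger initial data for the 3D-2D asymptotics of the rotating magnetohydrodynamic and rotating fluids systems, arXiv:2606.22944 (2026).

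\bibitem{CN} F. Charve, V.-S. Ngo, Mixed 3D-2D asymptotics for the weak and strong solutions of the rotating magnetohydrodynamic system, arXiv:2507.06678 (2025).

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, \textit{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CG} J.-Y. Chemin, I. Gallagher, Large, global solutions to the Navier--Stokes equations, slowly varying in one direction, \textit{Trans. Amer. Math. Soc.} \textbf{362} (2010), 2859--2873.

\bibitem{CMZ} Q. Chen, C. Miao, Z. Zhang, Global well-posedness for the 3D rotating Navier--Stokes equations with highly oscillating initial data, \textit{Pacific J. Math.} \textbf{262} (2013), 263--283.

\bibitem{FLX} M. Fujii, Y. Li, J. Xu, Sharp decay estimates for global solutions to the incompressible rotating Navier--Stokes equations, arXiv:2607.05237 (2026).

\bibitem{IT} T. Iwabuchi, R. Takada, Global solutions for the Navier--Stokes equations in the rotational framework, \textit{Math. Ann.} \textbf{357} (2013), 727--741.

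\bibitem{Kim} J. Kim, Rotational effect on the asymptotic stability of the MHD system, \textit{J. Differential Equations} \textbf{319} (2022), 288--311.

\bibitem{KLT1} Y. Koh, S. Lee, R. Takada, Dispersive estimates for the Navier--Stokes equations in the rotational framework, \textit{Adv. Differential Equations} \textbf{19} (2014), 857--878.

\bibitem{KLT2} Y. Koh, S. Lee, R. Takada, Strichartz estimates for the Euler equations in the rotational framework, \textit{J. Differential Equations} \textbf{256} (2014), 707--744.

\bibitem{MR} L. Molinet, F. Ribaud, On the low regularity of the Korteweg--de Vries--Burgers equation, \textit{Int. Math. Res. Not.} (2002), no. 37, 1979--2005.

\bibitem{Pa} M. Paicu, \'Equation anisotrope de Navier--Stokes dans des espaces critiques, \textit{Rev. Mat. Iberoamericana} \textbf{21} (2005), 179--235.

\bibitem{St} E. M. Stein, \textit{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

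\bibitem{TY} R. Takada, K. Yoneda, Global solutions for the rotating magnetohydrodynamics system in the scaling critical Sobolev space, \textit{Funkcial. Ekvac.} \textbf{67} (2024), 29--59.

\bibitem{Tao} T. Tao, Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations, \textit{Amer. J. Math.} \textbf{123} (2001), 839--908.

\end{thebibliography}
\end{document}
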